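\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Stable irrationality of del Pezzo fibrations]{Stable irrationality of del Pezzo fibrations of low degree in the Fano range}
\author{Claude}
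\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krylov and Okada showed that a very general del Pezzo fibration of degree $1$, $2$ or $3$ in a toric bundle over projective space is stably irrational when its total space is not Fano.
We remove this hypothesis in every dimension, outside ten explicit numerical types, none of which has degree $1$.
Four of the ten types are settled completely: they are stably irrational below an explicit dimension and rational from that dimension on.
The other six, which include cubic hypersurfaces and quartic double spaces, are left open in large dimension.
We also treat non-split bundles over arbitrary bases.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$.
This paper concerns nonsingular $n$-dimensional del Pezzo fibrations $X \to \PP^{n-2}$ of degree $1$, $2$ or $3$ which are hypersurfaces in toric bundles with fiber $\PP(1,1,2,3)$, $\PP(1,1,1,2)$ or $\PP^3$.
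Such a family is specified by its \emph{type}, a tuple of integers $(\lambda,\mu)$, $(\lambda,\mu,\nu)$ or $(\theta,\lambda,\mu,\nu)$ respectively (see Section \ref{sec:bundles}).

Krylov and Okada \cite[Theorem 1.1]{KO} proved that a very general $X$ is not stably rational if $-K_X$ is not ample.
Their sharper statements still require the degree of $X$ in the base variables to grow linearly with $n$, so the number of types they leave open tends to infinity with $n$.
We show that only ten types can be exceptional.

\begin{Thm} \label{main1}
Let $n \ge 4$ and let $X \to \PP^{n-2}$ be a very general nonsingular del Pezzo fibration as above.
Then $X$ is not universally $\CH_0$-trivial, and hence is neither stably rational nor retract rational, unless it appears in the following table.
The varieties in the first four rows are rational.
\[
\begin{array}{c|c|c|l}
\text{degree} & \text{type} & \text{dimension} & X \text{ is birational to} \\ \hline
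2 & (0,0,1) & n \ge 5 & \PP^n \\
3 & (1,0,0,0) & n \ge 4 & \PP^n \\
3 & (2,0,0,1) & n \ge 5 & \PP^n \\
3 & (2,0,0,0) & n \ge 10 & \PP^n \\ \hline
2 & (1,1,2) & n \ge 5 & \text{a quartic double space} \\
3 & (4,1,1,2) & n \ge 5 & \text{a quartic double space} \\
3 & (3,1,1,1) & n \ge 4 & \text{a cubic hypersurface} \\
3 & (3,0,1,1) & n \ge 5 & \text{a cubic bundle over } \PP^1 \\
3 & (3,0,0,1) & n \ge 10 & \text{a cubic bundle over } \PP^2 \\
3 & (3,0,0,0) & n \ge 19 & \text{a cubic bundle over } \PP^3
\end{array}
\]
\end{Thm}

Thus the problem is solved in degree $1$, and in degree $2$ it is reduced to quartic double spaces.
One would like to show that the last six rows are stably irrational as well.
This would include very general cubic hypersurfaces of every dimension, and we do not prove it.

For the following classical families the answer is complete.
In (2) and (3) the bounds of \cite[Theorem 1.2]{KO} were $d \ge (n-1)/2$ and $d \ge n-1$.

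\begin{Thm} \label{main2}
Let $n \ge 4$ and $d \ge 1$.
\begin{enumerate}
\item A very general sextic $n$-fold in $\PP(1^n,2,3)$ is not stably rational.
\item The double cover of $\PP^{n-2} \times \PP^2$ with very general branch divisor of bi-degree $(2d,4)$ is rational if $d = 1$ and $n \ge 5$. Otherwise it is not stably rational.
\item A very general divisor of bi-degree $(d,3)$ in $\PP^{n-2} \times \PP^3$ is rational if $d = 1$, or if $d = 2$ and $n \ge 10$. Otherwise it is not stably rational.
\end{enumerate}
\end{Thm}

Threefolds were settled in \cite{KO} up to the cubic threefold, which was treated later in \cite{EFS}.
Theorem \ref{main1} gives the analogue for fourfolds.

\begin{Thm} \label{main3}
Let $X$ be as in Theorem \ref{main1} with $n = 4$.
Then $X$ is a divisor of bi-degree $(1,3)$ in $\PP^2 \times \PP^3$, or is birational to a cubic fourfold, or is not stably rational.
\end{Thm}

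As noted in \cite{KO}, a del Pezzo fibration of dimension at least $4$ need not lie in a toric bundle.
Our argument is local on the base, so it also reaches such fibrations.
We write $\pi \colon \PP(\mcE) = \operatorname{Proj} \Sym \mcE \to S$ for a projective bundle.

\begin{Thm} \label{main4}
Let $S$ be a nonsingular projective variety of dimension at least $2$, $A$ a very ample line bundle and $\mcE$ a globally generated vector bundle on $S$.
None of the following varieties is universally $\CH_0$-trivial.
\begin{enumerate}
\item For $\mcE$ of rank $2$: the hypersurface $w^2 = z^3 + f_2 z^2 + f_4 z + f_6$ in $\operatorname{Proj} (\Sym (\mcE \otimes A))[z,w]$, where $z,w$ have degrees $2,3$ and the $f_i \in H^0(S,\Sym^i (\mcE \otimes A))$ are very general.
\item For $\mcE$ of rank $3$: the double cover of $\PP(\mcE)$ defined by a very general section of $(\mcO(2) \otimes \pi^* A^{d})^{2}$, where $d \ge 2$.
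\item For $\mcE$ of rank $4$: a very general member of $|\mcO(3) \otimes \pi^* A^d|$, where $d \ge 4$.
\end{enumerate}
\end{Thm}

Some Fano cases of Theorem \ref{main1} were known.
For fourfolds see \cite{ABP,HPT2,NO,S1}; we use \cite{HPT2} for the two types birational to quartic double fourfolds.
Hypersurfaces in products of projective spaces are studied in \cite{FL,LX,NO}; in particular \cite{LX} covers bi-degree $(2,3)$ in $\PP^3 \times \PP^3$.
The first degree bounds independent of the dimension were obtained for projective hypersurfaces, by Hotchkiss \cite{H} in degree at least $5$ and by B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} for quartics.
A general quartic of dimension $n \ge 6$ contains a plane, so \cite{BBPZ} gives the type $(4,1,1,1)$ in those dimensions.

Our method builds on these works.
The reference varieties are quadric bundles of the kind introduced by Schreieder \cite{S2}, following \cite{CTO,HPT1}.
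The idea of finding them on a weighted blowup of a nonlinear subvariety is due to \cite{BBPZ}, where the center is a Segre variety.
Specialization in non-proper families is taken from Lange and Schreieder \cite{LS}.
Liang and Xu \cite{LX} also use affine reference varieties and a convexity criterion.
The new ingredient is the choice of centers and equations in Sections \ref{sec:dP1}--\ref{sec:dP3}.
They have bounded degree in the base variables and also respect the small degrees allowed in the fiber variables.

\section{Preliminaries}

\subsection{Weighted projective space bundles} \label{sec:bundles}

We follow the notation of \cite{KO}.
The ambient toric bundle has Cox coordinates $u_0,\dots,u_{n-2}$ of bi-degree $(1,0)$ and fiber coordinates $x,y,z,w$.
The bi-degrees of the latter and of $X$ are as follows.
\[
\begin{array}{c|cccc|c|l}
\text{degree} & x & y & z & w & X & \\ \hline
1 & (0,1) & (\lambda,1) & (2\mu,2) & (3\mu,3) & (6\mu,6) & 0 \le \lambda \\
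2 & (0,1) & (\lambda,1) & (\mu,1) & (\nu,2) & (2\nu,4) & 0 \le \lambda \le \mu \\
3 & (0,1) & (\lambda,1) & (\mu,1) & (\nu,1) & (\theta,3) & 0 \le \lambda \le \mu \le \nu
\end{array}
\]
As in \cite{KO}, a del Pezzo fibration is required to be a Mori fiber space.

The chart $u_0 = x = 1$ is an affine space $\A^{n+1}$ with coordinates $u = (u_1,\dots,u_{n-2})$, $y,z,w$.
A monomial in these coordinates \emph{occurs} in the equation of a general $X$ exactly when its bi-degree is at most that of $X$ in both entries.

\subsection{Universal $\CH_0$-triviality}

A nonsingular projective variety $X$ is \emph{universally $\CH_0$-trivial} if $\deg \colon \CH_0(X_L) \to \Z$ is bijective for every field $L \supset \C$.
This is a birational invariant, and it holds for stably rational and for retract rational varieties \cite[Section 1]{CTP}.

\begin{Def}
Let $U$ be an integral variety over an algebraically closed field $k$, not necessarily proper.
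Let $\delta_U \in \CH_0(U_{k(U)})$ be the class of the diagonal point.
We call $U$ \emph{$\delta$-trivial} if $\delta_U$ lies in the image of $\CH_0(U)$.
\end{Def}

A universally $\CH_0$-trivial variety is $\delta$-trivial, and $\delta$-triviality passes to nonempty open subsets.
We set $R = \C[\tau]_{(\tau)}$ and $K = \C(\tau)$.

\begin{Lem}[{cf.\ \cite[Section 3]{LS}}] \label{lem:sp}
Let $\mcU$ be a flat separated $R$-scheme of finite type with geometrically integral fibers.
If $\mcU_{\overline{K}}$ is $\delta$-trivial, then so is the special fiber $U_0$.
\end{Lem}

\begin{proof}
Replace $R$ by a discrete valuation ring dominating it in a suitable finite extension of $K$.
Then $\delta_{\mcU_K}$ is the base change of a zero-cycle $z$ on $\mcU_K$.
The local ring $B$ of $\mcU$ at the generic point of $U_0$ is a discrete valuation ring with residue field $\C(U_0)$.
The specialization map \cite[Section 20.3]{F} of the $B$-scheme $\mcU \times_R B$ sends $\delta_{\mcU_K}$ to $\delta_{U_0}$.
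It sends the base change of $z$ to the base change of the specialization of $z$.
\end{proof}

\subsection{Symbols}

For a field $M \supset \overline{\Q}$ we write $H^r(M) = H^r(M,\Z/2)$.
The symbol of $a_1,\dots,a_r \in M^*$ is denoted by $(a_1,\dots,a_r) \in H^r(M)$.
We use the following standard facts.
\begin{enumerate}
\item[(S1)] The symbol is multilinear and, since $-1$ is a square, alternating.
\item[(S2)] If the Pfister form $\bigotimes_i \langle 1,a_i \rangle$ is isotropic, then $(a_1,\dots,a_r) = 0$ \cite{EL}.
\item[(S3)] We have $H^r(M) = 0$ if $M$ has transcendence degree less than $r$ over $\C$. Purely transcendental extensions induce injections on $H^r$.
\item[(S4)] Over a complete discretely valued field of residue characteristic $0$, a symbol of units vanishes if and only if the symbol of their residue classes does.
\item[(S5)] If $C$ is a nonsingular projective curve over $L$ and $\beta \in H^{r+1}(L(C))$, then $\sum_{P \in C} \cores_{L(P)/L} \partial_P \beta = 0$, where $\partial_P$ is the residue map \cite[Proposition 2.2]{R}.
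\end{enumerate}

\subsection{Outline of the proofs}

In Section \ref{sec:tori} we describe affine quadric bundles over tori which are not $\delta$-trivial.
We then define admissible sets of monomials, and show that a linear system containing such a set degenerates to one of these bundles.
The remaining sections construct admissible sets and determine the types in which they occur.

\section{Some results on quadric bundles over tori} \label{sec:tori}

\subsection{Reference varieties}

Fix a transcendental number $t \in \C$ and integers $r,c \ge 2$.
Let $T$ be the torus with coordinates $\xi_1,\dots,\xi_r$.
Let $a_1,\dots,a_c$, $b_1,\dots,b_s$ and $m$ be monic Laurent monomials, and let $H_1,\dots,H_s \in \Q[\xi^{\pm 1}]$ be nonzero.
The \emph{class} of a monomial is its exponent modulo $2$.

\begin{Cond} \label{cond}
\begin{enumerate}
\item The classes of $a_1,\dots,a_c,b_1,\dots,b_s$ are pairwise distinct.
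\item The class of $m$ equals the class of some $a_j$.
\item The exponent of $m$ is an interior point of the convex hull in $\mathbb{R}^r$ of the Newton polytopes of $b_1 H_1^2,\dots,b_s H_s^2$.
\end{enumerate}
\end{Cond}

Assuming this condition, we set $\alpha = (\xi_1,\dots,\xi_r)$ and
\[
G = t m + \sum_{l=1}^s b_l H_l^2, \qquad
Y = \Big( \sum_{j=1}^c a_j v_j^2 + G = 0 \Big) \subset T \times \A^c.
\]
Since $t$ is transcendental, $G \ne 0$.
The generic fiber of $Y \to T$ is therefore a smooth geometrically integral quadric.
As $a_1$ is a unit, $Y$ is integral.

\begin{Lem} \label{lem:boundary}
Let $M \supset \C$ be complete for a discrete valuation $\ord$ which is trivial on $\C$.
Let $(\xi,v) \in Y(M)$ be a point at which one of the functions $\xi_i^{\pm 1}, v_j$ has negative order.
Then $\alpha = 0$ in $H^r(M)$.
\end{Lem}

\begin{proof}
Suppose that $\alpha \ne 0$.
We claim that one of the terms $a_j v_j^2$, $b_l H_l^2$ has smaller order than $m$.
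If all $\xi_i$ are units, then some $v_j$ has negative order and the claim is clear.

Otherwise, choose a basis $\zeta_1,\dots,\zeta_r$ of the group of monomials such that $\zeta_2,\dots,\zeta_r$ are units and $\ord \zeta_1 \ne 0$.
By (S1), $\alpha = (\zeta_1,\dots,\zeta_r)$, so $(\zeta_2,\dots,\zeta_r) \ne 0$.
By (S3) and (S4), the residue classes of $\zeta_2,\dots,\zeta_r$ are algebraically independent over $\C$.
Expanding in powers of $\zeta_1$, we see that the order of a nonzero Laurent polynomial is the least order of its monomials.
The order of a monomial is a nonzero linear function of its exponent.
Hence Condition \ref{cond}(3) gives $\ord (b_l H_l^2) < \ord m$ for some $l$, which proves the claim.

Let $a q^2$ be a term as in the claim, where $a$ is one of the $a_j$, $b_l$.
By Hensel's lemma, $a q^2 + t m = a q'^2$ for some $q' \in M^*$.
The equation of $Y$ now shows that $\langle a_1,\dots,a_c,b_1,\dots,b_s \rangle$ is isotropic over $M$.
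By Condition \ref{cond}(1), this is a subform of $\bigotimes_i \langle 1,\xi_i \rangle$.
Thus $\alpha = 0$ by (S2), a contradiction.
\end{proof}

\begin{Lem} \label{lem:nonzero}
We have $\alpha \ne 0$ in $H^r(\C(Y))$.
\end{Lem}

\begin{proof}
Choose an algebraically closed subfield $k \subset \C$ such that $t \notin k$ and $\C$ is algebraic over $k(t)$.
By Puiseux's theorem, $t \mapsto \sigma^{-2}$ extends to a $k(\xi)$-embedding
\[
\C(\xi) \hookrightarrow M := \bigcup_{N \ge 1} k(\xi)(\!(\sigma^{1/N})\!).
\]
Successive residues show that $\alpha \ne 0$ over $k(\xi)$, so $\alpha \ne 0$ over $M$ by (S4).
Take $j$ as in Condition \ref{cond}(2).
Then
\[
-\frac{G}{a_j} = -\sigma^{-2} \, \frac{m}{a_j} \Big( 1 + \sigma^2 \sum_l \frac{b_l H_l^2}{m} \Big)
\]
is a square in $M$.
So the generic fiber of $Y \to T$ has an $M$-point and becomes rational over $M$.
By (S3), $\alpha$ is nonzero over its function field over $M$, which contains $\C(Y)$.
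\end{proof}

\begin{Prop} \label{prop:reference}
The variety $Y$ is not $\delta$-trivial.
\end{Prop}

\begin{proof}
Put $L = \C(Y)$.
For a closed point $P \in Y_L$ set
\[
\Theta(P) = \cores_{L(P)/L} (\xi_1(P),\dots,\xi_r(P)) \in H^r(L),
\]
and extend $\Theta$ linearly to zero-cycles.

Let $C \subset Y_L$ be an integral closed curve, $\overline{C}$ its nonsingular projective model, and $f \in L(C)^*$.
We apply (S5) to $(f) \cup \alpha$.
At a point $P$ of the normalization of $C$ the $\xi_i$ are units, so the residue is $\ord_P(f) \cdot \alpha(P)$.
These points together contribute $\Theta(\operatorname{div} f)$.
At any other point of $\overline{C}$, one of the $\xi_i^{\pm 1}, v_j$ has a pole, and the residue vanishes by Lemma \ref{lem:boundary}.
Thus $\Theta(\operatorname{div} f) = 0$, and $\Theta$ is defined on $\CH_0(Y_L)$.

The map $\Theta$ vanishes on $\C$-points because every complex number is a square.
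On the other hand, $\Theta(\delta_Y) = \alpha \ne 0$ by Lemma \ref{lem:nonzero}.
\end{proof}

\subsection{Admissible sets of monomials}

\begin{Def} \label{def:adm}
A finite set $\mcA$ of monomials in the $n+1$ variables $u,y,z,w$ is \emph{admissible} if the following data exist.
\begin{itemize}
\item A division of the variables into \emph{torus variables} $\xi_1,\dots,\xi_r$ and ordered \emph{normal variables} $\eta_1,\dots,\eta_c$, where $r,c \ge 2$.
\item Data $a_j,b_l,H_l,m$ in the torus variables satisfying Condition \ref{cond}.
\item Laurent polynomials $h_1,\dots,h_c \in \Q[\xi^{\pm 1}]$, and $\Q(t)$-linear combinations $F_0,\dots,F_c$ of elements of $\mcA$, such that in $\C[\xi^{\pm 1},\eta]$
\begin{align*}
F_j &\equiv a_j (\eta_j - h_j)^2 && \bmod (\eta_i - h_i \mid i < j) \qquad (1 \le j \le c), \\
F_0 &\equiv G && \bmod (\eta_i - h_i \mid i \le c).
\end{align*}
\end{itemize}
\end{Def}

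Two choices will recur.
We say that a normal variable $\eta_j$ \emph{has coefficient} $a$ if we take $h_j = 0$, $a_j = a$ and $F_j = a \eta_j^2$.
We say that a normal variable $q = \eta_j$ \emph{inverts} a torus variable $p$ if we take $h_j = p^{-1}$ and
\[
F_j = p (pq-1)^2 = p^3 (q - p^{-1})^2.
\]
In this case $a_j$ has the class of $p$.
Both congruences are equalities, so such variables may be placed anywhere in the order.

\begin{Prop} \label{prop:criterion}
Let $S^\circ$ be an affine variety with an \'etale morphism $u \colon S^\circ \to \A^{n-2}$ such that $u^{-1}(0)$ is a single point.
Let $V \subset \mcO(S^\circ)[y,z,w]$ be a finite-dimensional subspace which contains an admissible set of monomials, and whose general element defines an integral hypersurface in $S^\circ \times \A^3$.
Then the hypersurface defined by a very general $F \in V$ is not $\delta$-trivial.
\end{Prop}

\begin{proof}
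Choose a basis $f_1,\dots,f_N$ of $V$ containing the admissible set.
Let $k_0 \subset \C$ be a countable field over which $S^\circ$, $u$ and this basis are defined.
Choose $\gamma_1,\dots,\gamma_N \in \C$ algebraically independent over $k_0(t)$.

Pull back the \'etale map $S^\circ \times \A^3 \to \A^{n+1}$ along
\[
\A^{n+1}_R \to \A^{n+1}, \qquad (\tilde u,y,z,w) \mapsto (\tau \tilde u,y,z,w).
\]
We obtain a smooth $R$-scheme with special fiber $\A^{n+1}$ and generic fiber $(S^\circ \times \A^3)_K$.
We write the data of Definition \ref{def:adm} in the variables $\tilde u,y,z,w$.
Since $\tilde u = u/\tau$ and $V$ contains each of the admissible monomials, every $F_j$ lies in $V \otimes K$.

Put $e_j = 3^{c-j}$ and pull back once more along
\[
(T \times \A^c)_R \to \A^{n+1}_R, \qquad \eta_j = h_j + \tau^{e_j} v_j.
\]
This gives a smooth $R$-scheme $\mcW$ with special fiber $T \times \A^c$.
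Its generic fiber is open in $(S^\circ \times \A^3)_K$.
Consider
\[
\Phi = F_0 + \sum_{j=1}^c \tau^{-2 e_j} F_j + \tau \sum_{i=1}^N \gamma_i f_i \in V \otimes K.
\]
For $i < j$ we have $e_i \ge 3 e_j$, so on $\mcW$
\[
F_j \equiv \tau^{2 e_j} a_j v_j^2 \bmod \tau^{3 e_j} \quad (j \ge 1), \qquad F_0 \equiv G \bmod \tau.
\]
Thus $\Phi$ is regular on $\mcW$ and reduces modulo $\tau$ to the equation of $Y$.
Its zero scheme $\mcU \subset \mcW$ is flat over $R$ with special fiber $Y$.

The coordinates of $\Phi$ in the basis $f_i$ have the form $\tau \gamma_i + \kappa_i$ with $\kappa_i \in k_0(t,\tau)$.
They are therefore algebraically independent over $k_0$, as are the coordinates of a very general $F$.
Both $\overline{K}$ and $\C$ are algebraically closed of continuum cardinality, so there is a $k_0$-isomorphism $\overline{K} \cong \C$ taking $\Phi$ to $F$.
It identifies $\mcU_{\overline{K}}$ with a nonempty open subset of $(F = 0)$.
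If $(F = 0)$ were $\delta$-trivial, then $Y$ would be $\delta$-trivial by Lemma \ref{lem:sp}, contrary to Proposition \ref{prop:reference}.
\end{proof}

Taking $S^\circ = \A^{n-2}$, we obtain the criterion used below:
\emph{if all monomials of an admissible set occur in a given type, then a very general $X$ of that type is not universally $\CH_0$-trivial.}
From now on $n \ge 4$, and $X$ denotes a very general nonsingular del Pezzo fibration of the type under discussion.

\section{Del Pezzo fibrations of degree $1$} \label{sec:dP1}

\begin{Thm} \label{thm:dP1}
If $X$ has degree $1$, then it is not universally $\CH_0$-trivial.
\end{Thm}

\begin{Lem}[{\cite[Lemma 4.3]{KO}}] \label{lem:num1}
We have $\mu \ge 1$, and either $\lambda \le \mu$ or $5\lambda = 6\mu$.
\end{Lem}

\subsection{An admissible set of sextic monomials}

Let $\mcA_6$ consist of $w^2$, the monomials $u_i y^2$ and $u_i z^2$, and all monomials of degree at most $6$ in $u$.

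\begin{Lem} \label{lem:A6}
The set $\mcA_6$ is admissible.
\end{Lem}

\begin{proof}
Write $n - 2 = e + 2k$ with $e \in \{2,3\}$ and $k \ge 0$.
Name the base variables $u_1,\dots,u_e$, $p_1,\dots,p_k$, $q_1,\dots,q_k$.
The torus variables are $u_1,\dots,u_e$ and the $p_i$.
Let $q_i$ invert $p_i$, and let $w,y,z$ have coefficients $1,u_1,u_e$.
Take $s = 1$ and
\[
b_1 = u_1 u_2, \qquad
H_1 = 1 + \sum_{i=1}^e u_i^2 + \sum_{i=1}^k (p_i + p_i^{-1}), \qquad
m = b_1 u_1 \cdots u_e.
\]
Replacing $p_i^{-1}$ by $q_i$ in $H_1$ turns $G$ into a polynomial $F_0$ of degree $6$ in the base variables.
The polynomials $p_i(p_i q_i - 1)^2$ have degree $5$.

The classes of $p_1,\dots,p_k,1,u_1,u_e,u_1 u_2$ are distinct.
The class of $m$ is that of $1$ if $e = 2$, and that of $u_3$ if $e = 3$.
The Newton polytope of $H_1^2$ is
\[
\Big\{ (\rho,\rho') \in \mathbb{R}_{\ge 0}^e \times \mathbb{R}^k \ \Big| \ \tfrac14 \sum \rho_i + \tfrac12 \sum |\rho'_i| \le 1 \Big\}.
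\]
It contains the exponent $(1,\dots,1;0,\dots,0)$ of $m/b_1$ in its interior because $e < 4$.
Thus Condition \ref{cond} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dP1}}

The monomials $w^2$, $u_i y^2$, $u_i z^2$ have bi-degrees $(6\mu,6)$, $(1+2\lambda,2)$, $(1+4\mu,4)$.
The other elements of $\mcA_6$ have bi-degree at most $(6,0)$.
By Lemma \ref{lem:num1}, all of these are at most $(6\mu,6)$.
Lemma \ref{lem:A6} and Proposition \ref{prop:criterion} complete the proof. \qed

\section{Del Pezzo fibrations of degree $2$} \label{sec:dP2}

\begin{Thm} \label{thm:dP2}
Let $X$ have degree $2$.
If $\nu = 1$ and $n \ge 5$, then $X$ is rational.
Otherwise $X$ is not universally $\CH_0$-trivial, except possibly when $(\lambda,\mu,\nu) = (1,1,2)$ and $n \ge 5$.
\end{Thm}

\begin{Lem}[{\cite[Lemma 5.3]{KO}}] \label{lem:num2}
We have $\nu \ge 1$ and $2\nu \ge 3\mu$.
\end{Lem}

\subsection{Admissible sets of quartic monomials}

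Let $\mcB$ be the set of monomials in $u,y,z$ of total degree at most $4$ and of degree at most $3$ in $(y,z)$.
Put
\[
\mcA_4 = \mcB \cup \{y w^2\}, \qquad \mcA_4' = y \mcB \cup \{w^2\}.
\]
The quintic $p(pq-1)^2$ is not available here.
We replace it by a chain of quartics, each of which becomes a monomial times a square modulo the preceding relations.

\begin{Lem} \label{lem:A4}
The sets $\mcA_4$ and $\mcA_4'$ are admissible.
\end{Lem}

\begin{proof}
Write $n = 3k + 1 + e$ with $k \ge 1$ and $0 \le e \le 2$.
Put $p_1 = z$ and name the $n-2$ base variables
\[
\zeta, \quad p_2,\dots,p_k, \quad q_1,\dots,q_k, \quad g_2,\dots,g_k, \quad o_1,\dots,o_e.
\]
The torus variables are $y,\zeta,p_1,\dots,p_k$.
We order the normal variables as
\[
q_1,\ g_2,\ q_2,\ \dots,\ g_k,\ q_k,\ w,\ o_1,\dots,o_e.
\]
Their data are listed below, where $2 \le i \le k$ and the row of $o_l$ is used only if $l \le e$.
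\[
\begin{array}{c|c|c|c}
\eta_j & h_j & F_j & a_j \\ \hline
q_1 & p_1^{-1} & (p_1 q_1 - 1)^2 & p_1^2 \\
g_i & p_{i-1} p_i & q_{i-1} p_i g_i^2 - 2 p_i^2 g_i + p_{i-1} p_i^3 & p_{i-1}^{-1} p_i \\
q_i & p_i^{-1} & g_i p_i q_i^2 - 2 g_i q_i + p_{i-1} & p_{i-1} p_i^2 \\
w & 0 & y w^2 & y \\
o_1 & 0 & \zeta o_1^2 & \zeta \\
o_2 & 0 & p_k o_2^2 & p_k
\end{array}
\]
The congruence in the second row follows on substituting $q_{i-1} = p_{i-1}^{-1}$.
The one in the third row follows on substituting $g_i = p_{i-1} p_i$.
The others are equalities.

Let $m = \zeta^2 y$, and let $\beta_1,\dots,\beta_{k+2}$ be the monomials
\[
p_1,\ \dots,\ p_k,\ \zeta,\ p_1 y/\zeta.
\]
Put $b_l = m/\beta_l$ and $H_l = 1 + \beta_l$, so that $b_l H_l^2 = m(\beta_l + 2 + \beta_l^{-1})$.
The $\beta_l$ form a basis of the group of monomials, which gives Condition \ref{cond}(3).
The monomial $m$ has the class of $y$, which gives (2).
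The classes of the $a_j$ in the table are those of
\[
1, \quad p_{i-1} p_i, \quad p_{i-1}, \quad y, \quad \zeta, \quad p_k,
\]
and the classes of the $b_l$ are those of $y p_1,\dots,y p_k$, $y \zeta$, $p_1 \zeta$.
These are all distinct, which gives (1).
Finally we take
\[
F_0 = t \zeta^2 y + \zeta^2 y \sum_{i=1}^k (p_i + 2 + q_i) + \zeta y (1+\zeta)^2 + (p_1 \zeta y^2 + 2 \zeta^2 y + q_1 \zeta^3).
\]
Every monomial used, apart from $y w^2$, has total degree at most $4$ and degree at most $3$ in $(y,p_1) = (y,z)$.
Hence $\mcA_4$ is admissible.

For $\mcA_4'$, give $w$ the coefficient $1$, and multiply $m$, the $b_l$ and all the other $F_j$ and $a_j$ by $y$.
Every class is translated by the class of $y$, so Condition \ref{cond} still holds.
\end{proof}

\subsection{An admissible set in dimension $4$}

Let $\mcA_2$ consist of $w^2$ and the monomials in $u,y,z$ of degree at most $2$ in $u$ and at most $3$ in $(y,z)$.

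\begin{Lem} \label{lem:A2}
If $n = 4$, then $\mcA_2$ is admissible.
\end{Lem}

\begin{proof}
The torus variables are $y,z$.
Let $u_1$ invert $y$, let $u_2$ invert $z$, and let $w$ have coefficient $1$.
Take $s = 1$, $b_1 = (yz)^{-1}$, $H_1 = (1+y)(1+z)$, $m = 1$ and
\[
F_0 = t + (y + 2 + u_1)(z + 2 + u_2).
\]
The classes of $y,z,1,yz$ are distinct, and the Newton polytope of $b_1 H_1^2$ is $[-1,1]^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dP2}}

We use Lemma \ref{lem:num2} and Proposition \ref{prop:criterion} throughout.
If $\nu \ge 3$, then $1 + 2\mu \le 1 + 4\nu/3 \le 2\nu$ and $6 \le 2\nu$.
So all monomials of $\mcA_6$ occur.

Suppose that $\nu = 2$, so that $\mu \le 1$.
If $\lambda = 0$, then all monomials of $\mcA_4'$ occur.
Otherwise the type is $(1,1,2)$.
Setting $x = 1$ then identifies the linear system with that of all quartics in $\PP(1^{n+1},2)$.
Thus $X$ is birational to a very general quartic double space.
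For $n = 4$, the proof of the main theorem of \cite{HPT2} shows that this variety is not universally $\CH_0$-trivial.

Suppose that $\nu = 1$, so that $\lambda = \mu = 0$.
If $n = 4$, then we conclude by Lemma \ref{lem:A2}, since all monomials of $\mcA_2$ occur.
In general the equation is a nondegenerate quadratic form in the $n$ variables $u_0,\dots,u_{n-2},w$ over $\C(y/x,z/x)$.
For $n \ge 5$ it is isotropic by the Tsen--Lang theorem, so $X$ is rational. \qed

\section{Del Pezzo fibrations of degree $3$} \label{sec:dP3}

\begin{Thm} \label{thm:dP3}
Let $X$ have degree $3$, and let $j$ be the number of zeros among $\lambda,\mu,\nu$.
Then $X$ is not universally $\CH_0$-trivial in each of the following cases.
\begin{enumerate}
\item $\theta \ge 4$, and either $n = 4$ or the type is not $(4,1,1,2)$.
\item $\theta = 3$ and $n \le 2^{j+1} + j - 1$.
\item $\theta = 2$ and $n \le 2^j + j - 2$.
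\end{enumerate}
If $\theta = 1$, or if $\theta = 2$ and $n > 2^j + j - 2$, then $X$ is rational.
\end{Thm}

\begin{Lem}[{\cite[Lemma 6.3]{KO}}] \label{lem:num3}
We have $\theta \ge \max\{1,2\nu,3\mu\}$.
\end{Lem}

\subsection{Case $\theta \ge 4$}

If $\theta \ge 6$, then $2\nu \le \theta$ and $1 + 2\mu \le \theta$, so all monomials of $\mcA_6$ occur.

If $\theta \in \{4,5\}$, then $\lambda \le \mu \le 1$ and $\nu \le 2$, so all monomials of $\mcB$ occur.
The monomial $y w^2$ occurs if $\lambda + 2\nu \le \theta$, and this fails only for the type $(4,1,1,2)$.
In all other types, therefore, all monomials of $\mcA_4$ occur.

For the type $(4,1,1,2)$, setting $x = 1$ gives the linear system of quartics in $\PP(1^{n+1},2)$ containing the line $u_0 = \dots = u_{n-2} = w = 0$.
Every smooth quartic double space contains a line, since its del Pezzo surface sections do.
Any line can be moved to the given one by an automorphism of $\PP(1^{n+1},2)$.
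Hence $X$ is birational to a very general quartic double space, and for $n = 4$ we apply \cite{HPT2} as before.

\subsection{Case $\theta = 3$}

Here $\nu \le 1$.
Thus $j$ of the variables $y,z,w$ have bi-degree $(0,1)$, and the others have bi-degree $(1,1)$.
For $j = 1,2,3$ the bound in (2) is $n \le 4, 9, 18$ respectively, and for $j = 0$ there is nothing to prove.

\begin{Lem} \label{lem:theta3}
Under this bound, the monomials which occur form an admissible set.
\end{Lem}

\begin{proof}
For fixed $n$, the set of monomials which occur grows with $j$.
So we may assume that $n = 4$ if $j = 1$, that $5 \le n \le 9$ if $j = 2$, and that $10 \le n \le 18$ if $j = 3$.

Let $p_1,\dots,p_j$ be the variables of bi-degree $(0,1)$ among $y,z,w$, and put $\zeta = u_{j+1}$.
These are the torus variables.
Let $u_i$ invert $p_i$ for $i \le j$; this uses monomials of bi-degree at most $(2,3)$.

There remain $n - 2j$ variables, and $1 \le n - 2j \le 2^{j+1} - j - 1$.
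We give them distinct squarefree monomials in $\zeta,p_1,\dots,p_j$ as coefficients, avoiding $1,p_1,\dots,p_j$ and including $\zeta$.
At most two of these variables are fiber variables, and we choose their coefficients from $\zeta$ and $\zeta p_1$.
All the resulting monomials have bi-degree at most $(3,3)$.

Take $s = 1$, $b_1 = 1$, $m = \zeta$ and
\[
H_1 = \zeta + \sum_{i=1}^j (p_i + p_i^{-1}), \qquad
F_0 = t \zeta + \Big( \zeta + \sum_{i=1}^j (p_i + u_i) \Big)^2.
\]
The monomials of $F_0$ have bi-degree at most $(2,2)$.
Parts (1) and (2) of Condition \ref{cond} hold by the choice of the coefficients.
The Newton polytope of $H_1^2$ is given by $\rho_0 \ge 0$ and $\rho_0 + \sum_{i \ge 1} |\rho_i| \le 2$.
It contains the exponent $(1,0,\dots,0)$ of $m$ in its interior.
\end{proof}

\subsection{Case $\theta \le 2$}

If $\theta = 1$, then the type is $(1,0,0,0)$.
The equation is linear in the base variables, so $X$ is rational.

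If $\theta = 2$, then $\lambda = \mu = 0$ and $\nu \le 1$, so $j \in \{2,3\}$.
Let $p_1,\dots,p_j$ be as above.
After setting $x = 1$, the equation is a nondegenerate quadratic form over $\C(p_1,\dots,p_j)$ in the other $n + 2 - j$ Cox coordinates.
If $n > 2^j + j - 2$, then it is isotropic by the Tsen--Lang theorem, and $X$ is rational.
The remaining cases are $n = 4$, and $j = 3$ with $5 \le n \le 9$.

\begin{Lem} \label{lem:theta2}
In these cases, the monomials which occur form an admissible set.
\end{Lem}

\begin{proof}
For $n = 4$ they include $\mcA_2$.
Let $j = 3$ and $5 \le n \le 9$.
The torus variables are $p_1,p_2,p_3$, and we let $u_i$ invert $p_i$ for $i \le 3$.
At most four variables remain.
We give them distinct coefficients from $p_1 p_2$, $p_1 p_3$, $p_2 p_3$, $p_1 p_2 p_3$.
Take $s = 1$, $b_1 = 1$, $m = p_1$ and
\[
H_1 = \sum_{i=1}^3 (p_i + p_i^{-1}), \qquad
F_0 = t p_1 + \Big( \sum_{i=1}^3 (p_i + u_i) \Big)^2.
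\]
All monomials used have bi-degree at most $(2,3)$.
The classes are distinct, and $m$ has the class attached to $u_1$.
The exponent of $m$ is interior to the Newton polytope $\sum |\rho_i| \le 2$ of $H_1^2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:dP3} and of the main theorems}

Theorem \ref{thm:dP3} follows from the three preceding subsections and Proposition \ref{prop:criterion}.

Theorems \ref{thm:dP1}, \ref{thm:dP2} and \ref{thm:dP3} together give Theorem \ref{main1}.
For the last four rows of the table, note that if $\theta = 3$ and we set $x = 1$, then the equation is a cubic form over $\C(p_1,\dots,p_j)$.

Theorem \ref{main3} is the case $n = 4$ of Theorem \ref{main1}.
In Theorem \ref{main2}, the variety in (1) is birational to a fibration of degree $1$ and type $(1,1)$, as one sees by setting $x = 1$.
The varieties in (2) and (3) are the fibrations of types $(0,0,d)$ and $(d,0,0,0)$.

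\begin{proof}[Proof of Theorem \ref{main4}]
The varieties are nonsingular by Bertini's theorem; in (1) the terms $w^2$ and $z^3$ keep the hypersurface away from the singular locus of the bundle.
Their fibers over $S$ are connected, so they are integral.

Put $n = \dim S + 2$ and fix a point $P \in S$.
Choose sections $s_0,\dots,s_{n-2}$ of $A$ such that $s_0(P) \ne 0$ and the $u_i = s_i/s_0$ are local coordinates centered at $P$.
Choose global sections of $\mcE$ which form a basis at $P$, and call them $x,y$ in (1), $x,y,z$ in (2), and $x,y,z,w$ in (3).
On a small affine neighborhood $S^\circ$ of $P$ these sections and $s_0$ trivialize $\mcE$ and $A$, the map $u$ is \'etale, and $u^{-1}(0) = \{P\}$.

In the chart $x = 1$ our variety is a hypersurface in $S^\circ \times \A^3$.
Let $V$ be the space of its possible equations, where we allow arbitrary constant coefficients for $w^2$ and $z^3$ in (1), and for $w^2$ in (2).
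These constants can be absorbed by rescaling $w$ and $z$.
Products of the chosen sections show that $V$ contains $\mcA_6$ in (1), $\mcA_4'$ in (2), and $\mcA_4$ in (3).
Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP}
A.~Auel, C.~B\"ohning and A.~Pirutka,
\emph{Stable rationality of quadric and cubic surface bundle fourfolds},
arXiv:1710.07270.

\bibitem{BBPZ}
C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang,
\emph{Stable irrationality of quartic hypersurfaces},
arXiv:2611.15702.

\bibitem{CTO}
J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford},
Invent. Math. \textbf{97} (1989).

\bibitem{CTP}
J.-L.~Colliot-Th\'el\`ene and A.~Pirutka,
\emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

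\bibitem{EL}
R.~Elman and T.~Y.~Lam,
\emph{Pfister forms and $K$-theory of fields},
J. Algebra \textbf{23} (1972).

\bibitem{EFS}
P.~Engel, O.~de Gaay Fortman and S.~Schreieder,
\emph{Matroids and the integral Hodge conjecture for abelian varieties},
arXiv:2507.15704.

\bibitem{FL}
E.~Fiammengo and M.~L\"uders,
\emph{On the diagonal of low bidegree hypersurfaces},
arXiv:2601.15409.

\bibitem{F}
W.~Fulton,
\emph{Intersection theory},
2nd ed., Springer, 1998.

\bibitem{HPT1}
B.~Hassett, A.~Pirutka and Y.~Tschinkel,
\emph{Stable rationality of quadric surface bundles over surfaces},
Acta Math. \textbf{220} (2018).

\bibitem{HPT2}
B.~Hassett, A.~Pirutka and Y.~Tschinkel,
\emph{A very general quartic double fourfold is not stably rational},
Algebr. Geom. \textbf{6} (2019).

\bibitem{H}
J.~Hotchkiss,
\emph{The rationality problem for hypersurfaces of degree at least five},
arXiv:2610.10509.

\bibitem{KO}
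I.~Krylov and T.~Okada,
\emph{Stable rationality of del Pezzo fibrations of low degree over projective spaces},
arXiv:1701.08372.

\bibitem{LS}
J.~Lange and S.~Schreieder,
\emph{On the rationality problem for low degree hypersurfaces},
arXiv:2409.12834.

\bibitem{LX}
J.~Liang and S.~Xu,
\emph{Decompositions of the diagonal of complete intersections in products of projective spaces},
arXiv:2611.18966.

\bibitem{NO}
J.~Nicaise and J.~C.~Ottem,
\emph{Tropical degenerations and stable rationality},
Duke Math. J. \textbf{171} (2022).

\bibitem{R}
M.~Rost,
\emph{Chow groups with coefficients},
Doc. Math. \textbf{1} (1996).

\bibitem{S1}
S.~Schreieder,
\emph{Quadric surface bundles over surfaces and stable rationality},
Algebra Number Theory \textbf{12} (2018).

\bibitem{S2}
S.~Schreieder,
\emph{Stably irrational hypersurfaces of small slopes},
J. Amer. Math. Soc. \textbf{32} (2019).

\end{thebibliography}

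\end{document}
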